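\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mI}{\mathbb I}
\newcommand{\bC}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sL}{\mathscr L}
\newcommand{\sJ}{\mathscr J}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Tn}[1]{\Big|\!\Big|\!\Big|#1\Big|\!\Big|\!\Big|}
\allowdisplaybreaks

\title[Averaging principle without Zvonkin's transform]
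{Averaging principle for $\alpha$-stable SDEs with H\"older drifts:
a proof without Zvonkin's transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short probabilistic proof of the strong convergence rate in the
averaging principle for SDEs with $\beta$-H\"older drift and $\alpha$-stable
noise, obtained by Cheng, Hao and Zhang for
$(\alpha,\beta)\in(0,2)\times(1-\frac\alpha2,1)$.
No partial differential equation is solved. Each Littlewood--Paley block of the
drift is treated at a single time scale by Burkholder's inequality, and the
resulting estimate controls both the oscillation in time and the lack of
Lipschitz continuity in space. The proof also improves the exponent.
In particular, if the time averages of the drift converge in the
$\beta$-H\"older norm, the optimal rate holds for all $\alpha\in(0,1]$ and
$\beta\in(1-\frac\alpha2,1)$.
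\end{abstract}

\maketitle

\section{Introduction}

Consider an ODE whose vector field oscillates on a short time scale $\eps$:
\[
\dot x^\eps_t=b(t/\eps,x^\eps_t).
\]
If $b$ is Lipschitz in space and has a time mean $\bar b$, then $x^\eps$ is
close to the solution of $\dot x_t=\bar b(x_t)$. This is the averaging principle
of Krylov, Bogolyubov and Mitropolskii \cite{BM61}, which Khasminskii
\cite{Kha68} carried over to SDEs. For versions with singular drifts, with
fractional noise, and with coupled slow and fast components driven by stable
noise, see \cite{CHR24}, \cite{HL20} and \cite{LZ26,SW26}, respectively.

With noise, the Lipschitz condition can be relaxed. Let $L$ be a rotationally
invariant $\alpha$-stable process in $\R^d$, $\alpha\in(0,2)$. We compare the
solutions of
\begin{align}
\dif X^\eps_t&=b(t/\eps,X^\eps_t)\dif t+\sigma(t/\eps,X^\eps_{t-})\dif L_t,
&X^\eps_0&=x,\label{eq:X}\\
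\dif\bar X_t&=\bar b(\bar X_t)\dif t+\bar\sigma(\bar X_{t-})\dif L_t,
&\bar X_0&=x,\label{eq:Xbar}
\end{align}
where the drifts are $\beta$-H\"older continuous with $\beta>1-\frac\alpha2$ and
the noise coefficients are Lipschitz and nondegenerate. Both equations are
strongly well posed; see \cite{Pri12,CZZ21}.

Cheng, Hao and Zhang \cite[Theorem 2.3]{CHZ24} found a rate for the strong
convergence $X^\eps\to\bar X$ in this whole range. They start from a frequency
localized maximum principle and commutator estimates, and prove Schauder
estimates for nonlocal equations with sources of negative regularity. From these
they derive a Krylov-type estimate and construct a Zvonkin transform. They then
mollify the transformed drift and optimize the mollification parameter.

Here we prove their theorem, with a better exponent, without any of this PDE
theory. The tools are Bernstein's inequality, It\^o's formula and the classical
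martingale inequalities. The idea is as follows. Fix $\delta$ slightly below
$\frac\alpha2$, and let $f$ oscillate at spatial frequency $n$. Within time
$n^{-2\delta}$ the small jumps spread $\bar X$ over many wavelengths of $f$.
Up to a small error, $\int_0^t f(\bar X_u)\dif u$ is therefore a sum of about
$n^{2\delta}$ martingale differences of size $n^{-2\delta}\|f\|_\infty$, and so
it has size $n^{-\delta}\|f\|_\infty$. The part of $b$ at frequency $n$ has
Lipschitz constant $n^{1-\beta}$, and $n^{1-\beta-\delta}$ is summable over
dyadic $n$. Hence $b$ acts as a Lipschitz drift would, and Gronwall's inequality
applies directly to $X^\eps-\bar X$.

Several ingredients come from earlier work. Applying It\^o's formula to the time
primitive of the oscillating coefficient is the idea of
\cite[Lemma 5.4]{CHZ24}. Splitting a sum into martingale differences and
conditional means is the basic step in L\^e's stochastic sewing lemma
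\cite{Le20}; we need it at one scale only. Shifting the conditioning backwards,
and measuring the regularity of a process by its distance from its conditional
expectation, are ideas of Gerencs\'er \cite{Ger23}. Butkovsky, Dareiotis and
Gerencs\'er \cite{BDG25} developed them, with conditional norms, into a PDE-free
treatment of well-posedness and of the Euler scheme for additive L\'evy noise,
under the extra condition $\beta>2-2\alpha$. Theirs is the closest method to
ours. Estimating occupation integrals frequency by frequency goes back at least
to Catellier and Gubinelli \cite{CG16}. Our short-time approximation of $\bar X$
follows Debussche and Fournier \cite{DF13} and, in its use of a mollified flow,
Kulik \cite{Kul19}. We include the large jumps in this flow, which is why the
condition $\beta>2-2\alpha$ does not arise.

Section \ref{MR} states the results, and Section \ref{Pre} collects standard
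inequalities. Section \ref{Kry} contains the estimate for one dyadic block.
Section \ref{AP} deduces the averaging principle from it.

\medskip
{\bf Notations.}
We fix $T>0$ and a filtered probability space, satisfying the usual conditions,
on which $L$ is an $(\cF_t)$-L\'evy process. Of $X^\eps$ and $\bar X$ we use only
that they are adapted c\`adl\`ag solutions on this space. We write
$\mE_s:=\mE(\,\cdot\,|\cF_s)$, and choose jointly measurable versions when a time
parameter is present. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and
$\|\cdot\|_\infty$ is the supremum norm of a function. For $s>0$, $\bC^s$ is the
space of bounded H\"older functions (Lipschitz if $s=1$). For $s\le0$,
$\bC^s:=B^s_{\infty,\infty}$. The relation $A\lesssim B$ means $A\le CB$ with $C$
depending only on the parameters listed in Theorem \ref{Th1}.

\section{Statement of main results}\label{MR}

The hypotheses are those of \cite{CHZ24}. Denote by $\Xi$ the class of functions
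$\ell\ge0$ on $(0,\infty)$ that vanish at infinity and for which $t\ell(t)$ is
non-decreasing.
\begin{itemize}
\item[{\bf(H$_\sigma$)}] For some $\Lambda>1$ and all $t,x,\xi$,
\[
\Lambda^{-1}|\xi|^2\le|\sigma(t,x)\xi|^2\le\Lambda|\xi|^2,\qquad
|\nabla_x\sigma(t,x)|\le\Lambda.
\]
\item[{\bf(A$_b$)}] $b\in L^\infty(\R_+;\bC^\beta)$, $\bar b\in\bC^\beta$, and for
some $\gamma\in(-\infty,\beta]$ and $\ell_1\in\Xi$,
\[
\Big\|\frac1t\int_0^tb(s,\cdot)\dif s-\bar b\Big\|_{\bC^\gamma}\le\ell_1(t),
\qquad t>0.
\]
\item[{\bf(A$_\sigma$)}] $\bar\sigma$ satisfies {\bf(H$_\sigma$)}, and for some
$\ell_2\in\Xi$,
\[
\Big\|\frac1t\int_0^t|\sigma(s,\cdot)-\bar\sigma|^2\dif s\Big\|_{\bC^1}
\le\ell_2(t),\qquad t>0.
\]
\end{itemize}

\begin{theorem}\label{Th1}
Let $\beta\in(1-\frac\alpha2,1)$. Suppose that {\bf(A$_b$)} holds and that we are
in one of two cases:
\begin{itemize}
\item[(i)] $\alpha\in(0,1]$, $p\in[1,\infty)$, $\sigma=\bar\sigma=c\mI$ with $c>0$,
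and $\ell_2:=0$;
\item[(ii)] $\alpha\in(1,2)$, $p\in[1,\alpha)$, and {\bf(H$_\sigma$)},
{\bf(A$_\sigma$)} hold.
\end{itemize}
Let $\theta\in(0,1]$ satisfy
\begin{equation}\label{theta}
\theta<\theta_*:=\frac{\beta+\frac\alpha2}{\beta-\gamma+(1\vee\alpha)}.
\end{equation}
Then for all $\eps>0$ and $x\in\R^d$,
\begin{equation}\label{rate}
\mE\Big(\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|^p\Big)
\le C\Big[\ell_1\big(\tfrac T\eps\big)^{p\theta}
+\ell_2\big(\tfrac T\eps\big)^{p/2}\Big].
\end{equation}
The constant $C$ depends only on $d,\alpha,\beta,\gamma,p,\theta,T$, on $c$ or
$\Lambda$, and on $\|b\|_{L^\infty(\R_+;\bC^\beta)}$ and $\|\bar b\|_{\bC^\beta}$.
\end{theorem}

Put $\kappa:=(1-\frac\alpha2)\vee\frac\alpha2=(1\vee\alpha)-\frac\alpha2$.
The next corollary is \cite[Theorem 2.3]{CHZ24}.

\begin{corollary}\label{Cor}
Under the same hypotheses, for every $\iota>0$ the bound \eqref{rate} holds with
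\[
\theta=\frac{1\wedge\alpha}{(1\wedge\alpha)+\delta_1},\qquad
\delta_1:=\Big[(\kappa-\gamma)\vee\big(2-\tfrac{3\alpha}2-\beta\big)+\iota\Big]\vee0.
\]
\end{corollary}

\begin{proof}
Clearly $\theta\in(0,1]$. Since $\delta_1\ge0$, $\delta_1>\kappa-\gamma$ and
$\beta+\frac\alpha2>1$,
\[
\frac1\theta=1+\frac{\delta_1}{1\wedge\alpha}
>1+\frac{\kappa-\gamma}{\beta+\frac\alpha2}=\frac1{\theta_*}.\qedhere
\]
\end{proof}

\begin{example}
The choice $\theta=1$ is allowed whenever $\gamma>\kappa$. For instance, let
$\sigma=\mI$ and $b(t,x)=b_0(x)+b_1(x)\cos t$ with $b_0,b_1\in\bC^\beta$.
Then $\gamma=\beta$ and $\ell_1(t)=\|b_1\|_{\bC^\beta}/t$, so the error is of
order $\eps$ for every $\beta\in(\kappa,1)$. For $\alpha\le1$ this is the whole
range $\beta>1-\frac\alpha2$, whereas Corollary \ref{Cor} gives this order only
for $\beta>2-\frac{3\alpha}2$, which forces $\alpha>\frac23$. The case $b_0=0$,
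$b_1$ constant shows that the order $\eps$ cannot be improved
\cite[Example 2.4]{CHZ24}.
\end{example}

\begin{remark}
(1) The constant in \eqref{rate} does not depend on $\ell_1$. One may therefore
condition on a fast process independent of $L$, as in \cite[Theorem 2.7]{CHZ24},
and obtain the slow-fast version with the exponent $\theta$.

(2) The paper \cite{CHZ24} also contains a Schauder estimate (Theorem 2.1) and a
weak convergence result for $\beta\le1-\frac\alpha2$ (Theorem 2.9). These are
separate statements, and we neither use nor reprove them.
\end{remark}

\section{Preliminaries}\label{Pre}

\subsection{Dyadic blocks}
The letters $n,m$ always denote elements of $\{1,2,4,8,\dots\}$. Let $\chi$ be a
smooth radial function equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$.
Let $\cR_1$ be the Fourier multiplier with symbol $\chi(\xi)$, and for $n\ge2$ let
$\cR_n$ have symbol $\chi(\xi/n)-\chi(2\xi/n)$. Let $\cB_n$ be the space of bounded
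smooth functions whose Fourier transform is supported in $\{|\xi|\le2\}$ if $n=1$,
and in $\{n/2\le|\xi|\le2n\}$ if $n\ge2$. It is invariant under translation and
differentiation.

We use the following standard facts \cite[Chapter 2]{BCD11}. If $f\in\bC^s$,
$s\in\R$, then $\cR_nf\in\cB_n$ and
\begin{equation}\label{LP}
\|\cR_nf\|_\infty\le C_s n^{-s}\|f\|_{\bC^s}.
\end{equation}
If $s>0$, then $f=\sum_n\cR_nf$ uniformly. For $f\in\cB_n$, Bernstein's
inequalities state that
\begin{equation}\label{Ber}
\|f\|_{\bC^s}\le C_sn^s\|f\|_\infty\qquad(s>0),
\end{equation}
and that, if $n\ge2$, then for every integer $k\ge1$,
\begin{equation}\label{Ber2}
f=\Delta^kg\quad\text{for some $g\in\cB_n$ with }
\|g\|_\infty\le C_kn^{-2k}\|f\|_\infty.
\end{equation}

\subsection{$\alpha$-stable processes}
Let $\nu(\dif z)=c_{d,\alpha}|z|^{-d-\alpha}\dif z$ be the L\'evy measure of $L$,
$N$ its jump measure, and $\widetilde N$ the compensated measure. By scaling,
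\begin{equation}\label{nu}
\int_{\R^d}(1\wedge n|z|)^q\nu(\dif z)=C_qn^\alpha\qquad(q>\alpha).
\end{equation}
For a matrix $A$, the generator of $AL$ is
\[
\sL_Af(x)=\frac12\int_{\R^d}\big(f(x+Az)+f(x-Az)-2f(x)\big)\nu(\dif z).
\]

For predictable $G$, put
$M_t:=\int_0^t\!\int G(u,z)\widetilde N(\dif u,\dif z)$ and
$V_q:=\int_0^\infty\!\int|G|^q\nu(\dif z)\dif u$.
The Burkholder--Davis--Gundy inequality takes the form (see \cite{Nov75,MR14})
\begin{equation}\label{BDG}
\mE\sup_t|M_t|^p\le C_p
\begin{cases}
\mE V_2^{p/2}\wedge\mE V_p,&1\le p\le2,\\
\mE V_2^{p/2}+\mE V_p,&p\ge2.
\end{cases}
\end{equation}
The following consequence is a weak form of the known moment bounds for stable
integrals \cite{RW86}.

\begin{lemma}\label{Lstab}
Let $1\le p<\alpha<2$, $s<t$, and let $H$ be a bounded predictable matrix-valued
process. Then
\[
\Big\|\sup_{r\in[s,t]}\Big|\int_s^rH_u\dif L_u\Big|\Big\|_p
\lesssim(t-s)^{\frac1\alpha-\frac12}
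\Big\|\Big(\int_s^t|H_u|^2\dif u\Big)^{1/2}\Big\|_p.
\]
For $p=1$ the same bound holds with $\mE_s$ in place of $\mE$.
\end{lemma}

\begin{proof}
As $\alpha>1$ and $\nu$ is symmetric, $\dif L_u=\int z\widetilde N(\dif u,\dif z)$.
Split the jumps at $|z|=\rho:=(t-s)^{1/\alpha}$. Apply \eqref{BDG} with $V_2$ to the
small jumps and with $V_p$ to the large ones. The $p$-th moment is at most a
constant times
\[
\rho^{(2-\alpha)p/2}\,\mE\Big(\int_s^t|H_u|^2\dif u\Big)^{p/2}
+\rho^{p-\alpha}\,\mE\int_s^t|H_u|^p\dif u.
\]
By H\"older's inequality the second term is at most the first. For the conditional
version, multiply $H$ on $(s,t]$ by the indicator of an event in $\cF_s$.
\end{proof}

We record two bounds on the increments of $\bar X$, for $h\le T\vee1$. In case (ii),
Lemma \ref{Lstab} gives
\begin{equation}\label{inc1}
\mE_s\sup_{u\in[s,s+h]}|\bar X_u-\bar X_s|\lesssim h^{1/\alpha}.
\end{equation}
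In both cases, with $a:=(1\vee\alpha)/2$,
\begin{equation}\label{inc2}
\mE_s\big(1\wedge|\bar X_{s+h}-\bar X_s|\big)^{a}\lesssim h^{1/2}.
\end{equation}
In case (ii) this follows from \eqref{inc1} and Jensen's inequality. In case (i)
the random variable in \eqref{inc2} is $\lesssim h^{1/2}+|L_{s+h}-L_s|^{\alpha/2}$,
and $\mE|L_h|^{\alpha/2}=Ch^{1/2}$.

\section{Krylov-type estimate for dyadic blocks}\label{Kry}

From now on we work under the hypotheses of Theorem \ref{Th1}. We assume $p>1$,
since \eqref{rate} for $p=1$ then follows by Jensen's inequality. Fix
$\delta\in(0,\frac\alpha2)$ such that
\begin{equation}\label{delta}
\delta+\frac{2\delta\beta}\alpha>1,\qquad
\frac{4\delta}\alpha-\delta>1,\qquad
\alpha-\delta<1,\qquad
\beta+\delta>\theta\big(\beta-\gamma+(1\vee\alpha)\big).
\end{equation}
This is possible because all four inequalities are true at $\delta=\frac\alpha2$.
The first one implies $\beta+\delta>1$. To the frequency $n$ we attach the time scale
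\[
\tau_n:=n^{-2\delta}.
\]

\begin{lemma}\label{Ldec}
Let $s\ge0$, and let $f$ be an $\cF_s$-measurable random function in $\cB_n$ with
$\mE\|f\|_\infty<\infty$. Then
\[
|\mE_sf(\bar X_{s+\tau_n})|\lesssim n^{-\delta}\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Write $\tau:=\tau_n$,
$\rho:=\tau^{1/\alpha}$ and $A:=\bar\sigma(\bar X_s)$. For $u\in[s,s+\tau]$, the
symmetry of $\nu$ gives $L_u-L_s=S_u+J_u$, where
\[
S_u:=\int_s^u\!\!\int_{|z|\le\rho}z\widetilde N(\dif v,\dif z),\qquad
J_u:=\int_s^u\!\!\int_{|z|>\rho}zN(\dif v,\dif z).
\]
The process $S$ is independent of the $\sigma$-field $\cG$ generated by $\cF_s$ and
$J$, and $\mE|S_u|^2\lesssim\tau\rho^{2-\alpha}=\rho^2$.

{\bf Step 1.} We find a $\cG$-measurable $Y$ such that
\begin{equation}\label{freeze}
e:=\bar X_{s+\tau}-Y-AS_{s+\tau}\quad\text{satisfies}\quad
\mE_s|e|\lesssim\rho^{\alpha+\beta}+\rho^2.
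\end{equation}

In case (i), mollify $\bar b$ at scale $\rho$. This gives $\bar b_\rho$ with
$\|\bar b-\bar b_\rho\|_\infty\lesssim\rho^\beta$ and
$\|\nabla\bar b_\rho\|_\infty\lesssim\rho^{\beta-1}$. Solve pathwise
\[
Y_u=\bar X_s+\int_s^u\bar b_\rho(Y_v)\dif v+cJ_u,
\]
and put $Y:=Y_{s+\tau}$. Then $e_u:=\bar X_u-Y_u-cS_u$ satisfies
\[
|e_u|=\Big|\int_s^u\big(\bar b(\bar X_v)-\bar b_\rho(Y_v)\big)\dif v\Big|
\lesssim\int_s^u\Big(\rho^\beta+\rho^{\beta-1}\big(|e_v|+|S_v|\big)\Big)\dif v.
\]
Since $\tau\rho^{\beta-1}=\rho^{\alpha+\beta-1}\le1$ and $\mE_s|S_v|\lesssim\rho$,
Gronwall's inequality gives $\mE_s|e|\lesssim\tau\rho^\beta=\rho^{\alpha+\beta}$.

In case (ii), put $Y:=\bar X_s+\tau\bar b(\bar X_s)+AJ_{s+\tau}$. Then
\[
e=\int_s^{s+\tau}\big(\bar b(\bar X_u)-\bar b(\bar X_s)\big)\dif u
+\int_s^{s+\tau}\big(\bar\sigma(\bar X_{u-})-\bar\sigma(\bar X_s)\big)\dif L_u.
\]
By \eqref{inc1} and Lemma \ref{Lstab}, the two terms contribute $\lesssim\tau\rho^\beta$
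and $\lesssim\tau^{1/\alpha}\rho$ to $\mE_s|e|$. This proves \eqref{freeze}.

{\bf Step 2.} By scaling, the characteristic function of $S_{s+\tau}/\rho$ is
$\exp(-\Psi)$, where
\[
\Psi(\xi)=\int_{|z|\le1}\big(1-\cos(\xi\cdot z)\big)\nu(\dif z).
\]
The function $\Psi$ is smooth, its derivatives grow at most polynomially, and
$\Psi(\xi)\gtrsim|\xi|^\alpha$ for $|\xi|\ge1$. So $S_{s+\tau}/\rho$ has a fixed
Schwartz density. As $A^{-1}$ is bounded, the conditional density $q$ of
$AS_{s+\tau}$ given $\cG$ satisfies $\|\Delta^kq\|_{L^1}\le C_k\rho^{-2k}$.
Write $f=\Delta^kg$ as in \eqref{Ber2} and integrate by parts:
\[
\big|\mE\big(f(Y+AS_{s+\tau})\,\big|\,\cG\big)\big|
=\Big|\int g(Y+y)\Delta^kq(y)\dif y\Big|\le C_k(n\rho)^{-2k}\|f\|_\infty.
\]
Here $n\rho=n^{1-2\delta/\alpha}$ is a positive power of $n$, so we can fix $k$ with
$(n\rho)^{-2k}\le n^{-\delta}$. Finally, by \eqref{Ber}, \eqref{freeze} and the first
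two inequalities in \eqref{delta},
\[
\mE_s\big|f(\bar X_{s+\tau})-f(Y+AS_{s+\tau})\big|
\lesssim n(\rho^{\alpha+\beta}+\rho^2)\|f\|_\infty
\lesssim n^{-\delta}\|f\|_\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lmart}
Let $\tau>0$, and let $\phi$ be a measurable adapted process with
$|\phi_u|\le\zeta\in L^p(\Omega)$ for $u\in[s,r]$. Then
\[
\Big\|\sup_{v\in[s,r]}\Big|\int_s^v\phi_u\dif u\Big|\Big\|_p
\lesssim\sqrt{\tau(r-s)}\,\|\zeta\|_p
+\int_{(s+\tau)\wedge r}^r\|\mE_{u-\tau}\phi_u\|_p\dif u.
\]
\end{lemma}

\begin{proof}
The times $u<s+\tau$ contribute at most
$(\tau\wedge(r-s))\zeta\le\sqrt{\tau(r-s)}\,\zeta$. For $u\ge s+\tau$, write
$\phi_u=\mE_{u-\tau}\phi_u+d_u$. The first summand gives the last term of the bound.
For the second, we have
\[
\int_{s+\tau}^vd_u\dif u
=\int_s^{s+\tau}\sum_{k\ge1:\ w+k\tau\le v}d_{w+k\tau}\,\dif w
\qquad(s+\tau\le v\le r).
\]
For fixed $w$, the $d_{w+k\tau}$ are martingale differences for the filtration
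$(\cF_{w+k\tau})_k$. There are at most $(r-s)/\tau$ of them. All are bounded by
$\zeta+\sup_u\mE_u\zeta$, whose $L^p$-norm is $\lesssim\|\zeta\|_p$ by Doob's
inequality. By Burkholder's inequality, their maximal partial sum has $L^p$-norm
$\lesssim\sqrt{(r-s)/\tau}\,\|\zeta\|_p$. It remains to integrate in $w$.
\end{proof}

We now define the norm in which $X^\eps-\bar X$ will be estimated. Let $U$ be an
adapted c\`adl\`ag process with $U^*_T\in L^p(\Omega)$, where
$U_t^*:=\sup_{u\le t}|U_u|$. Set
\[
\omega_U(u,h):=\big\|\,\mE_{u-h}|U_u-\mE_{u-h}U_u|\,\big\|_p\qquad(u\ge h>0),
\]
with $\omega_U(u,h):=0$ for $u<h$, and
\[
\tn U_t:=\|U^*_t\|_p+\sup_{h>0}\,h^{-1/2}\int_0^t\omega_U(u,h)\dif u,
\qquad t\in[0,T].
\]
The second term says, on average in time, that $U$ can be predicted a time $h$
ahead with error $h^{1/2}$. The quantity $\tn U_t$ is non-decreasing in $t$. It
obeys the triangle inequality, also for uniformly convergent series. For every
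integrable $\cF_{u-h}$-measurable $V$,
\begin{equation}\label{pred}
\omega_U(u,h)\le2\big\|\,\mE_{u-h}|U_u-V|\,\big\|_p\le2\|U_u-V\|_p.
\end{equation}

This yields a simple criterion. Suppose that $U_0=0$ and that, for some $K\ge0$
and some function $\psi\ge0$,
\begin{equation}\label{crit0}
\Big\|\sup_{v\in[s,r]}|U_v-U_s|\Big\|_p\le K\sqrt{r-s}+\int_s^r\psi(u)\dif u,
\qquad0\le s<r\le t.
\end{equation}
Then
\begin{equation}\label{crit}
\tn U_t\lesssim K+\int_0^t\psi(u)\dif u.
\end{equation}
Indeed, $(s,r)=(0,t)$ bounds $\|U_t^*\|_p$. For $h<t$, take $(s,r)=(u-h,u)$, use
\eqref{pred} with $V=U_{u-h}$, and note that
$\int_h^t\int_{u-h}^u\psi(v)\dif v\,\dif u\le h\int_0^t\psi(v)\dif v$.

\begin{proposition}\label{Pkey}
Let $P$ be an adapted c\`adl\`ag process with values in a closed convex subset $\cK$
of a Euclidean space, with $P^*_T\in L^p(\Omega)$. Let $g(u,x,y)$ be measurable on
$[0,T]\times\R^d\times\cK$, with $g(u,\cdot,y)\in\cB_n$ and, for a constant $G$,
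\[
|g(u,x,y)|\le G|y|,\qquad|g(u,x,y)-g(u,x,y')|\le G|y-y'|.
\]
Then for $t\le T$,
\begin{equation}\label{key}
\Tn{\int_0^\cdot g(u,\bar X_u,P_u)\dif u}_t
\lesssim G\Big(n^{-\delta}\|P^*_t\|_p+\int_0^t\omega_P(u,\tau_n)\dif u\Big)
\le Gn^{-\delta}\tn P_t.
\end{equation}
\end{proposition}

\begin{proof}
Take $G=1$, and write $\tau:=\tau_n$ and $\phi_u:=g(u,\bar X_u,P_u)$. For
$u\in[\tau,t]$ let $\widehat P:=\mE_{u-\tau}P_u\in\cK$. Lemma \ref{Ldec}, applied to
$f=g(u,\cdot,\widehat P)$, gives
\[
|\mE_{u-\tau}\phi_u|\lesssim n^{-\delta}|\widehat P|+\mE_{u-\tau}|P_u-\widehat P|.
\]
Hence $\|\mE_{u-\tau}\phi_u\|_p\lesssim n^{-\delta}\|P^*_t\|_p+\omega_P(u,\tau)$.
By Lemma \ref{Lmart} with $\zeta=P^*_t$, the process $\int_0^\cdot\phi_u\dif u$
satisfies \eqref{crit0} with $K=Cn^{-\delta}\|P^*_t\|_p$ and
$\psi=C\omega_P(\cdot,\tau)$. Now \eqref{crit} gives the first inequality in
\eqref{key}. The second holds because $\tau^{1/2}=n^{-\delta}$.
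\end{proof}

Taking $P\equiv1$, we obtain for bounded measurable $f$ with $f(u,\cdot)\in\cB_n$ the
Krylov-type estimate
\begin{equation}\label{kry}
\Tn{\int_0^\cdot f(u,\bar X_u)\dif u}_T\lesssim n^{-\delta}\|f\|_\infty.
\end{equation}

\section{Averaging principle}\label{AP}

\subsection{Fluctuation estimate}
The next lemma bounds the integral in \eqref{kry} by the time primitive of $f$.

\begin{lemma}\label{Lfluc}
Let $f$ be bounded and measurable on $[0,T]\times\R^d$ with $f(u,\cdot)\in\cB_n$, and
let $F(t,x):=\int_0^tf(u,x)\dif u$. Then
\[
\Tn{\int_0^\cdot f(u,\bar X_u)\dif u}_T\lesssim n^{(1\vee\alpha)-\delta}\|F\|_\infty.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\|F\|_\infty\le1$. The function $F$ is Lipschitz in $t$, and
$F(t,\cdot)\in\cB_n$. It\^o's formula gives
\begin{equation}\label{ito}
\begin{split}
\int_0^tf(u,\bar X_u)\dif u
=F(t,\bar X_t)-M_t&-\int_0^t\bar b(\bar X_u)\cdot\nabla F(u,\bar X_u)\dif u\\
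&-\int_0^t\sL_{\bar\sigma(\bar X_u)}F(u,\bar X_u)\dif u,
\end{split}
\end{equation}
where
\[
M_t:=\int_0^t\!\!\int_{\R^d}
\big(F(u,\bar X_{u-}+\bar\sigma(\bar X_{u-})z)-F(u,\bar X_{u-})\big)
\widetilde N(\dif u,\dif z).
\]
Recall that $a=(1\vee\alpha)/2>\delta$. We show that each of the four terms on the
right of \eqref{ito} has norm $\lesssim n^{2a-\delta}$.

{\it The first term.} Let $\eta\in(0,1]$ and $U_u=\varphi(u,\bar X_u)$. By \eqref{pred}
with $V=\varphi(u,\bar X_{u-h})$, \eqref{inc2} and Jensen's inequality,
\begin{equation}\label{comp}
\omega_U(u,h)\lesssim\|\varphi(u,\cdot)\|_{\bC^\eta}\,h^{\frac12(1\wedge\frac\eta a)}.
\end{equation}
With $\varphi=F$ and $\eta=a$, this and \eqref{Ber} give
$\tn{F(\cdot,\bar X)}_T\lesssim n^a$.

{\it The martingale.} Its integrand is $\lesssim1\wedge n|z|$. By \eqref{nu} and
\eqref{BDG}, $\|M^*_T\|_p\lesssim n^{\alpha/2}$. By \eqref{nu} and It\^o's isometry,
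$\mE_{u-h}|M_u-M_{u-h}|\lesssim(hn^\alpha)^{1/2}$. Thus
$\tn M_T\lesssim n^{\alpha/2}\le n^a$.

{\it The drift term.} Apply the first inequality in \eqref{key} with
$P=\bar b(\bar X)$, $g(u,x,y)=y\cdot\nabla F(u,x)$ and $G\lesssim n$. By \eqref{comp}
with $\eta=\beta$, the norm of this term is $\lesssim n^{1-\delta(1\wedge\beta/a)}$.
If $\beta\ge a$, the exponent is $1-\delta\le2a-\delta$. If $\beta<a$, then
$\alpha>1$ because $\beta>1-\frac\alpha2$. In that case, by \eqref{delta}, the exponent
is $1-2\delta\beta/\alpha<\delta<2a-\delta$.

{\it The nonlocal term.} Apply \eqref{key} with $P=\bar\sigma(\bar X)$ and
$g(u,x,A)=\sL_AF(u,x)$, which lies in $\cB_n$ as a function of $x$. By \eqref{comp}
with $\eta=1$, we have $\tn P_T\lesssim1$. We check that $G\lesssim n^\alpha$.
In case (i), take $\cK=\{c\mI\}$ and use \eqref{Ber} and \eqref{nu}. In case (ii),
let $\cK$ be a ball of matrices centered at $0$ that contains the range of
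$\bar\sigma$. Then $\sL_0F=0$, and for $A\in\cK$,
\begin{align*}
|\nabla_A\sL_AF(u,x)|
&\lesssim\int|z|\,|\nabla F(u,x+Az)-\nabla F(u,x-Az)|\,\nu(\dif z)\\
&\lesssim\int n|z|\,(1\wedge n|z|)\,\nu(\dif z)\lesssim n^\alpha,
\end{align*}
as $\alpha\in(1,2)$. So this term has norm $\lesssim n^{\alpha-\delta}\le n^{2a-\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}
Write $b_\eps(u,x):=b(u/\eps,x)$, $\sigma_\eps(u,x):=\sigma(u/\eps,x)$ and
$\ell_i:=\ell_i(T/\eps)$. Then $D:=X^\eps-\bar X=\sJ_1+\sJ_2+\sJ_3$, where
\begin{align*}
\sJ_1(t)&:=\int_0^t(b_\eps-\bar b)(u,\bar X_u)\dif u,\\
\sJ_2(t)&:=\int_0^t\big(b_\eps(u,\bar X_u+D_u)-b_\eps(u,\bar X_u)\big)\dif u,\\
\sJ_3(t)&:=\int_0^tH_u\dif L_u,\qquad
H_u:=\sigma_\eps(u,X^\eps_{u-})-\bar\sigma(\bar X_{u-}).
\end{align*}

We first check that $\tn D_T<\infty$. The integrands of $\sJ_1$ and $\sJ_2$ are
bounded, so these terms have finite norm by \eqref{crit}. In case (i), $\sJ_3=0$.
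In case (ii), put $Q_t:=(\int_0^t|H_u|^2\dif u)^{1/2}$, which is bounded. Lemma
\ref{Lstab} gives $\|\sJ_3^*(t)\|_p\lesssim\|Q_t\|_p$. For $h<t$, \eqref{pred}, Lemma
\ref{Lstab} and H\"older's inequality (twice, using $1<p<2$) give
\begin{align*}
\int_0^t\omega_{\sJ_3}(u,h)\dif u
&\lesssim\int_h^t\Big\|\Big(\int_{u-h}^u|H_v|^2\dif v\Big)^{1/2}\Big\|_p\dif u\\
&\lesssim\Big\|\Big(\int_h^t\!\!\int_{u-h}^u|H_v|^2\dif v\,\dif u\Big)^{1/2}\Big\|_p
\le h^{1/2}\|Q_t\|_p.
\end{align*}
Therefore
\begin{equation}\label{J3a}
\tn{\sJ_3}_t\lesssim\|Q_t\|_p<\infty.
\end{equation}

{\bf Step 1: the term $\sJ_1$.} Let $f_n:=\cR_n(b_\eps-\bar b)$, and let $F_n$ be its
time primitive. By {\bf(A$_b$)} and the monotonicity of $t\ell_1(t)$,
\[
\Big\|\int_0^t(b_\eps-\bar b)(u,\cdot)\dif u\Big\|_{\bC^\gamma}
\le t\,\ell_1(t/\eps)\le T\ell_1,\qquad t\le T.
\]
So \eqref{LP} gives $\|f_n\|_\infty\lesssim n^{-\beta}$ and
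$\|F_n\|_\infty\lesssim\ell_1n^{-\gamma}$. We bound each block by the geometric mean
of \eqref{kry} and Lemma \ref{Lfluc}, with weights $1-\theta$ and $\theta$:
\begin{equation}\label{J1}
\tn{\sJ_1}_T\lesssim\sum_n\big(n^{-\beta-\delta}\big)^{1-\theta}
\big(\ell_1n^{(1\vee\alpha)-\delta-\gamma}\big)^\theta\lesssim\ell_1^\theta.
\end{equation}
The series converges by the last inequality in \eqref{delta}.

{\bf Step 2: the term $\sJ_2$.} The integrand of $\sJ_2$ is
$\sum_ng_n(u,\bar X_u,D_u)$, where
\[
g_n(u,x,y):=\cR_nb_\eps(u,x+y)-\cR_nb_\eps(u,x).
\]
By \eqref{LP} and \eqref{Ber}, $g_n$ satisfies the hypotheses of Proposition
\ref{Pkey} with $\cK=\R^d$ and $G\lesssim n^{1-\beta}$. Fix a dyadic $m$. For $n>m$,
use \eqref{key} with $P=D$. For $n\le m$, use $|g_n|\lesssim n^{1-\beta}|y|$ and
\eqref{crit} with $K=0$. Since $\beta+\delta>1$, summing over $n$ gives
\begin{equation}\label{J2}
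\tn{\sJ_2}_t\lesssim m^{1-\beta-\delta}\tn D_t+m\int_0^t\tn D_u\dif u.
\end{equation}

{\bf Step 3: the term $\sJ_3$ in case (ii).} Let
$\Sigma:=|\sigma_\eps-\bar\sigma|^2$, which is bounded and Lipschitz in $x$. By
{\bf(A$_\sigma$)} and \eqref{LP}, as in Step 1, the time primitive of $\cR_n\Sigma$ is
$\lesssim\ell_2n^{-1}$ on $[0,T]$. Lemma \ref{Lfluc} and $\alpha-\delta<1$ give
\[
\mE\int_0^T\Sigma(u,\bar X_u)\dif u\lesssim\ell_2\sum_nn^{\alpha-\delta-1}\lesssim\ell_2.
\]
By {\bf(H$_\sigma$)}, $|H_u|^2\lesssim|D_u|^2+\Sigma(u,\bar X_u)$ for almost every $u$.
Moreover, for any $\lambda>0$,
\[
\Big(\int_0^t|D_u|^2\dif u\Big)^{1/2}\le\lambda D^*_t+\lambda^{-1}\int_0^t|D_u|\dif u.
\]
Take $\lambda=m^{1-\beta-\delta}\ge m^{-1}$. As $p<2$, \eqref{J3a} yields
\begin{equation}\label{J3}
\tn{\sJ_3}_t\lesssim m^{1-\beta-\delta}\tn D_t+m\int_0^t\tn D_u\dif u+\ell_2^{1/2}.
\end{equation}

{\bf Step 4: conclusion.} By \eqref{J1}, \eqref{J2} and \eqref{J3}, there is a constant
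$C_0$, independent of $m$, such that for all $t\le T$,
\[
\tn D_t\le C_0\Big(m^{1-\beta-\delta}\tn D_t+m\int_0^t\tn D_u\dif u
+\ell_1^\theta+\ell_2^{1/2}\Big).
\]
Choose $m$ with $C_0m^{1-\beta-\delta}\le\frac12$. Since $\tn D_t$ is finite, the first
term on the right can be absorbed into the left side. Gronwall's inequality then gives
\[
\Big\|\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|\Big\|_p\le\tn D_T
\lesssim\ell_1^\theta+\ell_2^{1/2},
\]
which is \eqref{rate}. \qed

\end{document}
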